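\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\begin{center}
{\Large\bf Tight bounds for constant/low-power error-correcting\\[3pt] cooling codes with arbitrary parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent{\bf Abstract:}
Constant-power (CPECC) and low-power (LPECC) error-correcting cooling codes with parameters $(n,t,w,e)$ avoid the $t$ hottest of $n$ wires, switch exactly (respectively at most) $w$ wires, and correct $e$ errors. Their maximum size was known asymptotically only in restricted ranges, which did not include all $t$ even for $e=w-2$. We determine it for all fixed $t$, $w$ and $e$. For $r=w-e\ge2$ it equals $\binom nr/f+O(n^{r-1})$, where $f$ is the minimum of $\sum_i\binom{w-1+a_i}{r}$ over all partitions $(a_i)$ of $t+1$. Every CPECC code has size at most $\binom nr/f$, and for $w\le 2e+1$ and large $n$ every LPECC code has size at most $\binom{n+1}r/f$. Both bounds are attained for all large $n$ satisfying natural divisibility conditions. The main step is to prove that, among $w$-uniform families with a given transversal number, a disjoint union of complete families has the smallest $r$-shadow.

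\section{Introduction}

A wire of an on-chip bus produces heat whenever it changes state. Chee et al.~\cite{cekv} proposed cooling codes as a way of keeping the hottest wires idle. The transmitted binary vector marks the wires that switch, and each message is represented by a set of vectors from which the encoder may choose. An $(n,t,w,e)$ low-power error-correcting cooling (LPECC) code for a bus with $n$ wires meets three requirements:
\begin{itemize}
\item[\textbf{A}($t$):] each message can be sent without switching any of $t$ prescribed wires;
\item[\textbf{B}($w$):] no transmission switches more than $w$ wires;
\item[\textbf{C}($e$):] the message can be recovered after at most $e$ bit errors.
\end{itemize}
If each transmission switches exactly $w$ wires, the code is a constant-power error-correcting cooling (CPECC) code~\cite{cekvw}. The largest possible numbers of messages are denoted by $C(n,t,w,e)$ and $C'(n,t,w,e)$, respectively. Put $r=w-e$.

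For $r=1$ one has $C(n,t,w,w-1)=\lfloor\frac{n+1}{w+t}\rfloor$ by Liu and Ji~\cite{lj}, and clearly $C'(n,t,w,w-1)=\lfloor\frac n{w+t}\rfloor$. Zhao and Zhang~\cite{zz} showed that the maximum size is asymptotic to $\binom nr/\binom{w+t}r$ when $2\binom wr\ge\binom{w-t-1}r+\binom{w+t}r$. For $r=2$, Liu, Tong, Zhang, Zhao and Zhao~\cite{ltz} proved that $C'\le\binom n2/((2w-3)(t+1))$, together with an LPECC analogue, and showed that these bounds are attained for $t\ge(w-1)(w-2)$ and large $n$. Liu, Zhang, Yu, Zhang and Ji~\cite{lzy} then obtained a sharp CPECC bound for $t<w-3$. For $t\ge w-3$ they improved the denominator by the distance $z$ from $t+1$ to the nearest sum of terms $w-2$ and $w-1$, which is sharp in some cases. For $r=3$, Tong and Hu~\cite{th} extended the range of the bound of Zhao and Zhang to $w\ge w_0(t)$, where $w_0(t)\sim\sqrt2\,t^{3/2}$.

In this paper we find the leading term for all parameters. For $r\ge2$ define
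\begin{equation}\label{eq:f}
f(T)=\min\Big\{\sum_{i=1}^k\binom{w-1+a_i}{r}:\ k\ge1,\ a_1,\dots,a_k\in\mathbb Z^+,\ \sum_{i=1}^ka_i=T\Big\}.
\end{equation}
This is the smaller of at most two explicit sums (Lemma~\ref{lem:f}). We prove that both $C$ and $C'$ equal $\binom nr/f(t+1)+O(n^{r-1})$, and we give upper bounds that are attained for infinitely many $n$. Table~I compares these results with the earlier ones.

\begin{table}[!htbp]
\centering\small
\centerline{\footnotesize TABLE I: BOUNDS ON $C=C(n,t,w,e)$ AND $C'=C'(n,t,w,e)$, WHERE $r=w-e\ge2$}
\vspace{0.25cm}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|}
\hline Result & Constraints & Reference\\ \hline
$C,C'\sim\binom nr/\binom{w+t}r$ & $2\binom wr\ge\binom{w-t-1}r+\binom{w+t}r$ & \cite{zz}\\ \hline
$C'\le\binom n2/((2w-3)(t+1))$ & $r=2$ & \cite{ltz}\\ \hline
$C\le\binom{n+1}2/((2w-3)(t+1))$ & $r=2$, $n\ge(2w-3)(t+1)$ & \cite{ltz}\\ \hline
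$C'\sim\binom n2/\binom{w+t}2$ & $r=2$, $t<w-3$ & \cite{lzy}\\ \hline
$C'\le\binom n2/((2w-3)(t+1)+z)$ & $r=2$, $w\ge4$, $t\ge w-3$ & \cite{lzy}\\ \hline
$C'\le\binom n3/\binom{w+t}3$,\ \ $C\le\binom{n+2}3/\binom{w+t}3$ & $r=3$, $w\ge(\sqrt2+o(1))t^{3/2}$ & \cite{th}\\ \hline\hline
$C'\le\binom nr/f(t+1)$ & None & Theorem~\ref{thm:cp-upper}\\ \hline
$C'=\binom nr/f(t+1)$ & $n$ large and admissible & Theorem~\ref{thm:cp-exact}\\ \hline
$C\le\binom{n+1}r/f(t+1)$ & $w\le2e+1$, $n\ge f(t+1)+r-2$ & Theorem~\ref{thm:lp-upper}\\ \hline
$C=\binom{n+1}r/f(t+1)$ & $w\le2e+1$, $n+1$ large and admissible & Theorem~\ref{thm:lp-exact}\\ \hline
$C,C'=\binom nr/f(t+1)+O(n^{r-1})$ & None & Theorems~\ref{thm:cp-exact}, \ref{thm:lp-exact}\\ \hline
\end{tabular}
\end{table}

As in the papers above, the upper bounds come from a lower bound on the number of $r$-sets covered by the vectors of one message. For $r=2$ this is the problem of minimum $(K_w,t)$-stable graphs, introduced by Dudek, Szyma\'nski and Zwonek~\cite{dsz} and solved for small $t$ by Fouquet et al.~\cite{ftvw} and for large $t$ by \.Zak~\cite{zak}. We borrow two ideas. Extracting a transversal from a random ordering is the Caro--Wei method, used for this problem in \cite{ltz,lzy}; see also~\cite{aks}. Adding a point to the shorter blocks and compressing towards it was done for $r=3$ in~\cite{th}. The new ingredients are a separate count of the sets that do and do not contain the first point of a block, and a rounding argument that accounts for the number of parts in \eqref{eq:f} being an integer.

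The paper is arranged as follows. Section~2 contains definitions, two quoted packing theorems and some elementary lemmas. Section~3 proves the shadow bound (Theorem~\ref{thm:shadow}), deduces the upper bound for CPECC codes (Theorem~\ref{thm:cp-upper}), and constructs codes attaining it (Theorem~\ref{thm:cp-exact}). Section~4 does the same for LPECC codes (Theorems~\ref{thm:lp-upper} and~\ref{thm:lp-exact}). Section~5 lists what remains open.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. We identify binary vectors with their supports.

\begin{definition}
Let $n\ge w+t$. An $(n,t,w,e)$\textbf{-LPECC code} of size $M$ consists of families $\cP_1,\dots,\cP_M$ of subsets of $[n]$, called the parts of the code, such that:
\begin{itemize}
\item[\textbf{A}($t$):] for each $i$, every $t$-subset of $[n]$ is disjoint from some member of $\cP_i$;
\item[\textbf{B}($w$):] every member of every part has size at most $w$;
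\item[\textbf{C}($e$):] $|B\triangle B'|\ge2e+1$ whenever $B\in\cP_i$, $B'\in\cP_j$ and $i\ne j$.
\end{itemize}
It is a \textbf{CPECC code} if all members have size exactly $w$.
\end{definition}

The members of a finite family $\cF$ are called \emph{blocks}, and their union is $V(\cF)$. A \emph{$d$-face} is a $d$-subset of a block, and the \emph{$d$-shadow} $\partial_d\cF$ is the set of $d$-faces. A \emph{transversal} is a set meeting every block, and $\tau(\cF)$ is the least size of a transversal. Thus Property $\textbf A(t)$ says that $\tau(\cP_i)\ge t+1$. We write $\cF-u=\{B\in\cF:u\notin B\}$.

Throughout, $t\ge1$ and $1\le e\le w-2$ are fixed, and
\[
r=w-e,\qquad \rho=r-1,\qquad q=w-1,\qquad h(a)=\binom{q+a}r,\qquad \omega_a=\binom{q+a-1}{r-2}.
\]
So $2\le r\le q$. The $\omega_a$ are the second differences of $h$, and for integers $a\ge0$,
\begin{equation}\label{eq:h}
h(a)=h(0)+\binom q\rho a+\sum_{b\ge1}\omega_b(a-b)_+ .
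\end{equation}
With $f(0)=0$, the function $f$ in \eqref{eq:f} is nondecreasing and subadditive. A partition attaining the minimum in \eqref{eq:f} is \emph{optimal}. A partition $(a_1,\dots,a_k)$ of $T$ is \emph{balanced} if its parts differ by at most one. In that case
\begin{equation}\label{eq:bal}
\sum_{i=1}^k(a_i-b)_+=(T-bk)_+\qquad\text{for every integer }b\ge1 .
\end{equation}

\begin{lemma}\label{lem:f}
\begin{enumerate}
\item[$(1)$] For every integer $m\ge0$, the number $\sum_{b=1}^mb\omega_b-h(0)$ has the same sign as $(m+1)\rho-q$.
\item[$(2)$] Let $a^*=\lfloor q/\rho\rfloor$. Some balanced partition of $T$ into $\lfloor T/a^*\rfloor$ or $\lceil T/a^*\rceil$ parts is optimal.
\item[$(3)$] If $w\ge2e+1$, equivalently $q\le2\rho$, then $f(T)=T\binom wr$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:h} and $h(m+1)-h(m)=\frac{r}{q+m-\rho}h(m)$,
\[
\sum_{b=1}^mb\omega_b-h(0)=mh(m+1)-(m+1)h(m)=\frac{(m+1)\rho-q}{q+m-\rho}\,h(m).
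\]
This proves (1). It also shows that $h(a)/a$ is nondecreasing for $a\ge1$ when $q\le2\rho$, which proves (3).

Since $h$ is convex, a balanced partition is best among those with $k$ parts. Its value is $h(0)k+\binom q\rho T+\sum_b\omega_b(T-bk)_+$. As a function of real $k$, this has slope $h(0)-\sum_{b\le m}b\omega_b$ between $T/(m+1)$ and $T/m$. By (1) it is nonincreasing for $k\le T/a^*$ and nondecreasing for $k\ge T/a^*$, which proves (2).
\end{proof}

The constructions use two known theorems. For an $r$-uniform hypergraph $H$ and $0\le i\le r-1$, let $d_i(H)$ be the greatest common divisor, over all $i$-sets $S$ of vertices, of the number of edges containing $S$.

\begin{theorem}[\cite{gklo}]\label{thm:gklo}
Let $H$ be a fixed nonempty $r$-uniform hypergraph. If $n$ is sufficiently large and $d_i(H)$ divides $\binom{n-i}{r-i}$ for $0\le i\le r-1$, then $\binom{[n]}r$ can be partitioned into copies of $H$.
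\end{theorem}

\begin{theorem}[\cite{cy}, see also \cite{bklo}]\label{thm:cy}
Let $H$ be a fixed graph without isolated vertices such that $d_1(H)=1$. For all sufficiently large $n$, the graph $K_n$ contains $\lfloor\binom n2/|E(H)|\rfloor$ edge-disjoint copies of $H$.
\end{theorem}

For $1\le d\le m$, define a function on the nonnegative integers by
\[
\psi_{m,d}(km+j)=(k+1)\binom md-\binom{m-j}d\qquad(k\ge0,\ 0\le j\le m).
\]

\begin{lemma}\label{lem:psi}
Let $\psi=\psi_{m,d}$.
\begin{enumerate}
\item[$(1)$] $\psi$ is subadditive, $\psi(y+1)-\psi(y)\le\binom{m-1}{d-1}$, and $\psi(y)\ge\frac ym\binom md$.
\item[$(2)$] If $\cF$ is $m$-uniform and $Y\subseteq V(\cF)$, then at least $\psi(|Y|)$ of the $d$-faces of $\cF$ meet $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increments $\psi(y+1)-\psi(y)=\binom{m-1-(y\bmod m)}{d-1}$ have period $m$ and are nonincreasing within a period. So among all sums of $y$ consecutive increments the first is the largest, and (1) follows.

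For (2), use induction on $|Y|$. Take a block $B$ with $j=|B\cap Y|\ge1$. Exactly $\psi(j)$ of its $d$-subsets meet $Y$. At least $\psi(|Y|-j)$ faces meet $Y\setminus B$, and none of these lies in $B$. Now apply subadditivity.
\end{proof}

The last lemma of this section is used in the rounding argument.

\begin{lemma}\label{lem:round0}
Let $T,k$ be positive integers, $0\le\theta<1$, and $\Psi_0(\kappa)=\sum_{b\ge1}(T-b\kappa)_+$. Put $X_0=\Psi_0(k)-\Psi_0(k+\theta)$ and $Y_0=\Psi_0(k+\theta)-\Psi_0(k+1)$. Then
\[
X_0\le\big((1-\theta)^{-2}-1\big)Y_0 .
\]
\end{lemma}

\begin{proof}
The claim is that $Y_0-(1-\theta)^2(\Psi_0(k)-\Psi_0(k+1))\ge0$. This function of $\theta$ vanishes at $0$ and $1$, and it is concave between consecutive breakpoints of $\Psi_0$. So we may assume that $0<\theta<1$ and $k+\theta=T/a$ for an integer $a$. Then $i=a\theta$ and $j=a-i$ are positive integers, and
\begin{align*}
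X_0&=\theta\binom{a+1}2+\sum_{l\ge1}(i-lk)_+\le\frac{i(a+1)}2+\binom i2=\frac{i(a+i)}2,\\
Y_0&\ge(1-\theta)\binom a2-\sum_{l\ge1}(j-l(k+1))_+\ge\frac{j(a-1)}2-\frac{(j-1)^2}4=\frac{j(a+i)-1}4 .
\end{align*}
Since $(1-\theta)^{-2}-1=i(a+j)/j^2$, it suffices to have $2j^2(a+i)\le(a+j)(j(a+i)-1)$. This rearranges to $a+j\le ij(a+i)$, which is true.
\end{proof}

\section{Optimal $(n,t,w,e)$-CPECC codes}

For a $q$-uniform family $\cG$, put $D(\cG)=|\partial_r\cG|+|\partial_{r-1}\cG|$. In Subsections~\ref{sub:easy}--\ref{sub:round} we prove that
\begin{equation}\label{eq:goal}
D(\cG)\ge f(\tau(\cG)).
\end{equation}
We work with blocks of size $w-1$ because this one inequality then serves for both kinds of codes.

\subsection{The cases $e=w-2$ and $w\ge2e+1$}\label{sub:easy}

\begin{lemma}\label{lem:r2}
Inequality \eqref{eq:goal} holds when $r=2$.
\end{lemma}

\begin{proof}
Consider the graph on $V(\cG)$ with edge set $\partial_2\cG$. Partition its vertices into $X_1,X_2,\dots$, where $X_j$ is a largest independent set among the vertices not yet used. Then $|X_1|\ge|X_2|\ge\cdots$, and each vertex of $X_j$ has a neighbour in each of $X_1,\dots,X_{j-1}$. With $s_i=|\{j:|X_j|\ge i\}|$,
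\[
D(\cG)\ge\sum_jj|X_j|=\sum_i\binom{s_i+1}2 .
\]
A block is a clique on $q$ vertices, so it is not contained in $X_1\cup\dots\cup X_{q-1}$. Hence $\tau(\cG)\le\sum_{j\ge q}|X_j|=\sum_i(s_i+1-q)_+$. The positive numbers among the $a_i=s_i+1-q$ therefore have sum at least $\tau(\cG)$, and they satisfy $\sum h(a_i)\le D(\cG)$.
\end{proof}

\begin{lemma}\label{lem:large}
Inequality \eqref{eq:goal} holds when $q\le2\rho$.
\end{lemma}

\begin{proof}
Let $\cG$ be nonempty. We have $\tau(\cG-u)\ge\tau(\cG)-1$ for each $u\in V(\cG)$. By Lemma~\ref{lem:f}(3) and induction, it is enough to find $u$ with $D(\cG)-D(\cG-u)\ge\binom wr$.

For a face $S$, let $N(S)$ be the union of the blocks containing $S$, and let $n_S=|N(S)|\ge q$. A $\rho$-face $S$ lies in $n_S-\rho$ faces of size $r$, so
\[
D(\cG)=\sum_{S\in\partial_\rho\cG}\frac{n_S+1}r .
\]
Let $\delta_S$ be the decrease of the term of $S$ on passing to $\cG-u$, summed over all $u$. If $n_S=q$, then $S$ lies in a single block and $\delta_S=qw/r$. If $n_S\ge w$, then $\delta_S\ge(\rho(n_S+1)+n_S-\rho)/r=n_S$. In the second case $\binom{n_S}\rho\ge\binom w\rho\ge\binom wr$, because $w\le2r-1$. So in both cases
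\[
\delta_S\ge\binom wr\frac{n_S}{\binom{n_S}\rho}=\binom wr\sum_{u\in S}\binom{n_S-1}{\rho-1}^{-1}.
\]

Fix $u$. Starting from $S'=\{u\}$, repeatedly add a uniformly random point of $N(S')\setminus S'$ until a $\rho$-face is reached. Since $N(S')\supseteq N(S)$ for $S'\subseteq S$, a given $\rho$-face $S\ni u$ is reached with probability at most $(\rho-1)!/\prod_{i=1}^{\rho-1}(n_S-i)=\binom{n_S-1}{\rho-1}^{-1}$. Hence $\sum_{S\ni u}\binom{n_S-1}{\rho-1}^{-1}\ge1$. It follows that $\sum_S\delta_S\ge\binom wr|V(\cG)|$, and some $u$ has the required property.
\end{proof}

\subsection{A shadow bound from random orderings}\label{sub:random}

In this subsection $p\ge\ell\ge2$ are integers and $d=\ell-1$. Define
\[
c_2=1,\qquad c_\ell=\frac{2(\ell-1)}{p-1}\binom p\ell\quad(\ell\ge3),\qquad \gamma_\ell(i)=\min\Big\{\binom{i-1}{\ell-2},\,c_\ell\Big\},
\]
and assume that
\begin{equation}\label{eq:cap}
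\binom p{\ell-2}\le c_\ell .
\end{equation}
Put
\[
g(s)=\sum_{i=1}^{s-1}(s-i)\gamma_\ell(i),\qquad \eta(s)=\frac{\ell\,g(s)}s,\qquad W=\frac{\ell\,c_\ell}d .
\]
Since $\binom s\ell=\sum_{i<s}(s-i)\binom{i-1}{\ell-2}$, the function $g$ is $\binom s\ell$ with its second differences capped at $c_\ell$. By \eqref{eq:cap}, $\eta(p)=\binom{p-1}d$, and for $a\ge0$,
\begin{equation}\label{eq:g}
g(p+a)=\binom p\ell+\binom pd a+\sum_{b\ge1}\gamma_\ell(p+b)(a-b)_+ .
\end{equation}
The cap is chosen so that both parts of the next lemma hold.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[$(1)$] $\psi_{p-1,d}(j)\ge Wj/(p+1+j)$ for all integers $j\ge0$.
\item[$(2)$] For all integers $\nu\ge s\ge p$,
\[
\frac d{\nu-d}\Big(\eta(s)+W\frac{\nu-s}{\nu+1}\Big)\ge\frac{s+1}{\nu+1}\big(\eta(s+1)-\eta(s)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $d=1$, then $\psi_{p-1,1}(j)=j$ and $W=2$. Let $d\ge2$ and $m=p-1$, so that $W=\frac{2(m+1)}m\binom md$. For $j\ge m$ the claim follows from $\psi_{m,d}(j)\ge\frac jm\binom md$. For $j\le m$ we have $\psi_{m,d}(j)\ge(1-(1-j/m)^2)\binom md$, so it suffices that $(2m-j)(m+2+j)\ge2m(m+1)$. The left side is concave in $j$, and the inequality holds at $j=0$ and $j=m$.

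(2) If the ratio of two positive sequences is nonincreasing, so is the ratio of their partial sums. Applying this twice to $\gamma_\ell(i)/\binom{i-1}{\ell-2}$, $i\ge\ell-1$, shows that $g(s)/\binom s\ell$ is nonincreasing for $s\ge\ell$. Thus
\begin{equation}\label{eq:ratio}
(s+1)g(s)\ge(s+1-\ell)g(s+1)\qquad(s\ge\ell-1).
\end{equation}
After clearing denominators, the claim is
\[
d\big((\nu+1)\eta(s)+W(\nu-s)\big)\ge(\nu-d)(s+1)\big(\eta(s+1)-\eta(s)\big).
\]
Both sides are linear in $\nu$, and at $\nu=s$ this is equivalent to \eqref{eq:ratio}. It remains to compare slopes. Inequality \eqref{eq:ratio} with $s-1$ in place of $s$ gives $\eta(s)\ge g(s)-g(s-1)$. Therefore
\[
(s+1)\big(\eta(s+1)-\eta(s)\big)-d\eta(s)=\ell\big(g(s+1)-g(s)-\eta(s)\big)\le\ell\gamma_\ell(s)\le dW. \qedhere
\]
\end{proof}

Given a linear ordering of the points, call the first point of a block its \emph{leader}. A face $R$ is \emph{hit} if it contains the leader of some block containing $R$, and \emph{free} otherwise. Let $\lambda(R)$ be the last of the leaders of the blocks containing $R$. Then $\lambda(R)$ is no later than any point of $R$, and $R$ is hit if and only if $\lambda(R)\in R$.

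For a nonempty $p$-uniform family $\cL$, let $\nu(\cL)=|V(\cL)|$. Take a uniformly random ordering of $V(\cL)$ together with one extra point. Let $H(\cL)$ and $\Phi(\cL)$ be the expected numbers of hit and free $d$-faces. Let $Q(\cL)$ be the probability that the extra point comes after the leader of every block. For the empty family set
\[
\nu(\varnothing)=p-1,\qquad H(\varnothing)=0,\qquad \Phi(\varnothing)=\binom{p-1}d,\qquad Q(\varnothing)=1 .
\]
The next lemma compares $\cL$ with a complete family on a random number $s-1$ of points.

\begin{lemma}\label{lem:local}
For every $p$-uniform family $\cL$ there is a random integer $s=s(\cL)$, with $p\le s\le\nu(\cL)+1$, such that
\begin{enumerate}
\item[$(a)$] $Q(\cL)=\E[p/s]$;
\item[$(b)$] $\Phi(\cL)\ge\eta(p)+W\,\E\big[1-\frac{s+1}{\nu(\cL)+2}\big]$;
\item[$(c)$] $H(\cL)\ge\E[\eta(s)]-\eta(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\cL|$, with $s(\varnothing)=p$. Let $\cL$ be nonempty and $\nu=\nu(\cL)$. Choose $u\in V(\cL)$ uniformly, and then sample $s'=s(\cL-u)$. Note that $s'\le\nu$. Set $s=s'+1$ with probability $\frac{s'+1}{\nu+1}$, and $s=s'$ otherwise. Then
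\begin{equation}\label{eq:cond}
\E\Big[\frac1s\,\Big|\,s'\Big]=\frac\nu{\nu+1}\cdot\frac1{s'},\qquad
\E\Big[\frac{s+1}{\nu+2}\,\Big|\,s'\Big]=\frac{s'+1}{\nu+1}.
\end{equation}
Conditioning on the first point of the ordering gives $Q(\cL)=\frac\nu{\nu+1}\E_uQ(\cL-u)$. This proves $(a)$.

Put $\nu'=\nu(\cL-u)$, $j=\nu-1-\nu'$, and
\[
\xi_u=|\{S\in\partial_d\cL:u\notin S\}|-H(\cL-u)-\Phi(\cL-u).
\]
We claim that $\xi_u\ge\psi_{p-1,d}(j)$. Apply Lemma~\ref{lem:psi}(2) to the family $\{B\setminus\{u\}:u\in B\in\cL\}$ and the set $Y=V(\cL)\setminus(V(\cL-u)\cup\{u\})$. If $\cL-u$ is nonempty, then $|Y|=j$ and no face of $\cL-u$ meets $Y$, so the claim holds. If $\cL-u$ is empty, then $|Y|=p-1+j$, and $\psi_{p-1,d}(|Y|)=\Phi(\varnothing)+\psi_{p-1,d}(j)$ gives the claim.

Since $s'+1\le\nu'+2$ and $\nu+1=\nu'+2+j\ge p+1+j$,
\[
\frac{s'+1}{\nu'+2}-\frac{s'+1}{\nu+1}=\frac{s'+1}{\nu'+2}\cdot\frac j{\nu+1}\le\frac j{p+1+j}.
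\]
So Lemma~\ref{lem:step}(1) and $(b)$ for $\cL-u$ give, for each $u$,
\begin{equation}\label{eq:bonus}
\xi_u+\Phi(\cL-u)\ge\eta(p)+W\,\E\Big[\frac{\nu-s'}{\nu+1}\,\Big|\,u\Big].
\end{equation}

Now condition on $u$ being the first point of $V(\cL)$. The faces containing $u$ are hit. A face of $\cL-u$ has the same status in $\cL$ as in $\cL-u$. All other faces are free. Hence $\Phi(\cL)=\E_u[\xi_u+\Phi(\cL-u)]$, and $(b)$ follows from \eqref{eq:bonus} and \eqref{eq:cond}.

On average, a fraction $d/\nu$ of the $d$-faces contain $u$ and a fraction $(\nu-d)/\nu$ do not. Therefore
\begin{align*}
H(\cL)&=\E_u\Big[H(\cL-u)+\frac d{\nu-d}\big(\xi_u+\Phi(\cL-u)+H(\cL-u)\big)\Big]\\
&\ge\E\Big[\eta(s')-\eta(p)+\frac d{\nu-d}\Big(\eta(s')+W\frac{\nu-s'}{\nu+1}\Big)\Big]\\
&\ge\E\Big[\eta(s')+\frac{s'+1}{\nu+1}\big(\eta(s'+1)-\eta(s')\big)\Big]-\eta(p)=\E[\eta(s)]-\eta(p).
\end{align*}
The first inequality uses \eqref{eq:bonus} and $(c)$ for $\cL-u$, and the second is Lemma~\ref{lem:step}(2).
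\end{proof}

\begin{lemma}\label{lem:global}
Let $\cG$ be a nonempty $(p+1)$-uniform family with $\tau(\cG)=T$ and $|V(\cG)|=T+\kappa p$, where $\kappa$ is real. Then $\kappa\ge1$, and
\[
|\partial_\ell\cG|\ge\binom p{\ell-1}T+\sum_{b\ge1}\gamma_\ell(p+b)(T-b\kappa)_++\psi_{p,\ell}(\kappa p).
\]
\end{lemma}

\begin{proof}
The complement of any $p$ points is a transversal, so $\kappa\ge1$. Order $V(\cG)$ uniformly at random. Let $Z$ be the set of leaders and $I=V(\cG)\setminus Z$. Since $Z$ is a transversal, $|Z|\ge T$ and $|I|\le\kappa p$.

\emph{Free faces.} For $z\in Z$, let $I_z=\{x\in I:\lambda(\{x\})=z\}$. These sets partition $I$. Each point of $I_z$ lies in a $p$-set $B\setminus\{z\}$, where $B$ is a block with leader $z$. If an $\ell$-subset $R$ of such a $p$-set meets $I_z$, then $\lambda(R)=z\notin R$. Hence $R$ is free, and it determines $z$. By Lemma~\ref{lem:psi}, the number of free $\ell$-faces is at least
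\begin{equation}\label{eq:free}
\sum_z\psi_{p,\ell}(|I_z|)\ge\psi_{p,\ell}(|I|)\ge\psi_{p,\ell}(\kappa p)-\binom pd(|Z|-T),
\end{equation}
where we used $\kappa p-|I|=|Z|-T$.

\emph{Hit faces.} For a point $v$, let $\cL_v=\{B\setminus\{v\}:v\in B\in\cG\}$. If a $d$-face $S$ is hit in $\cL_v$, then $S\cup\{v\}$ is hit in $\cG$. Suppose that $v\in Z$, and let $A$ be a block of $\cL_v$ whose leader $z$ is as late as possible. Then $v$ precedes $z$. Each $d$-subset $S$ of $A\setminus\{z\}$ is free in $\cL_v$, while $S\cup\{v\}$ is hit in $\cG$. This gives $\binom{p-1}d=\eta(p)$ further hit faces through $v$. So the expected number $H$ of hit $\ell$-faces of $\cG$ satisfies
\[
\ell H\ge\sum_vH(\cL_v)+\eta(p)\,\E|Z| .
\]

Let $s_v=s(\cL_v)$. The probability that $v\in I$ is $Q(\cL_v)$, so Lemma~\ref{lem:local}$(a)$ gives
\[
\sum_v\E\frac1{s_v}=\frac{\E|I|}p\le\kappa,\qquad\sum_v\E\frac{s_v-p}{s_v}=\E|Z|\ge T .
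\]
In particular $\sum_v\E[(s_v-p-b)_+/s_v]\ge(T-b\kappa)_+$ for every $b\ge1$. By Lemma~\ref{lem:local}$(c)$, the identity $\eta(p)/\ell=\binom p\ell/p$ and \eqref{eq:g},
\[
H\ge\sum_v\E\frac{g(s_v)}{s_v}-\binom p\ell\frac{\E|I|}p=\sum_v\E\frac{g(s_v)-\binom p\ell}{s_v}\ge\binom pd\E|Z|+\sum_{b\ge1}\gamma_\ell(p+b)(T-b\kappa)_+ .
\]
Adding the expectation of \eqref{eq:free} completes the proof.
\end{proof}

\subsection{The remaining parameters}\label{sub:round}

Assume now that $r\ge3$ and $q\ge2\rho+1$. We shall apply Lemma~\ref{lem:global} with $p=q-1$ and $\ell\in\{r,r-1\}$. Put
\[
\omega_a^\circ=\gamma_r(p+a)+\gamma_{r-1}(p+a),\qquad h^\circ(a)=h(0)+\binom q\rho a+\sum_{b\ge1}\omega^\circ_b(a-b)_+ .
\]
The sequence $\omega_a^\circ$ is nondecreasing. By Pascal's rule $\omega_a^\circ\le\omega_a$, with equality when neither term is capped. We first show that the caps lose nothing.

\begin{lemma}\label{lem:cap}
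Condition \eqref{eq:cap} holds for $\ell=r$ and $\ell=r-1$. Moreover:
\begin{enumerate}
\item[$(1)$] $h^\circ(a)\ge f(a)$ for every integer $a\ge0$;
\item[$(2)$] if $\sum_{b=1}^mb\omega_b^\circ<h(0)$, then $\omega^\circ_b=\omega_b$ for all $b\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
No capping occurs for $\ell=2$. For $\ell\ge3$, put $R_\ell(a)=\binom{p+a-1}{\ell-2}/c_\ell$. Then
\[
R_\ell(1)=\frac{\ell(p-1)}{2(p-\ell+1)(p-\ell+2)},\qquad\frac{R_\ell(a+1)}{R_\ell(a)}=\frac{p+a}{p+a-\ell+2}.
\]
Both expressions increase with $\ell$. So no capping occurs at $a$ if $R_r(a)\le1$.

Put $x=q-\rho\ge\rho+1$, $\alpha=\rho/x$ and $\beta=(\rho+1)/(x+1)$. Then $\alpha<1$, $\alpha\le\beta\le\frac32\alpha$ and $\omega_1=\alpha\beta h(0)$. We have $R_r(1)=\frac{(\rho+1)(q-2)}{2x(x-1)}\le1$, which proves \eqref{eq:cap}. Also $R_r(2)=\frac\beta2\cdot\frac{q-2}{x-1}\cdot\frac qx$. The last two factors, and all later ratios $R_r(a+1)/R_r(a)$, are at most $1+\alpha$. Hence the least $a_0$ with $R_r(a_0)>1$ satisfies $a_0\ge2$ and
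\begin{equation}\label{eq:a0}
\beta(1+\alpha)^{a_0}>2 .
\end{equation}
Let $b_0=\lceil a_0/2\rceil$. We claim that
\[
\Sigma:=\sum_{i=1}^{b_0}\sum_{l=0}^{a_0-b_0}\omega^\circ_{i+l}\ge h(0).
\]

Suppose that $a_0=2$. Then \eqref{eq:a0} gives $\beta>2/3$. Since $\rho$ and $x$ are integers, $3\rho\ge2x$, that is, $\alpha\ge2/3$. Consequently
\[
\omega_1\ge\frac49h(0),\qquad \frac{c_r}{h(0)}=\frac{2\rho}q\cdot\frac{x-1}{q-2}\ge\frac{2\alpha}{(1+\alpha)^2}\ge\frac{12}{25},\qquad\binom p{r-3}=\frac{\rho-1}q\,\omega_1\ge\frac{\omega_1}5 .
\]
Thus $\Sigma\ge\omega_1+c_r+\binom p{r-3}\ge(\frac65\cdot\frac49+\frac{12}{25})h(0)>h(0)$.

Suppose that $a_0\ge3$ and $\Sigma<h(0)$. The sum $\Sigma$ has $\lfloor(a_0+1)^2/4\rfloor$ terms, each at least $\omega_1$. With $y=\lfloor(a_0+1)^2/4\rfloor^{-1/2}$ we get $\alpha\beta<y^2$, and so $\alpha<y$ and $\beta<\frac54y$. The binomial expansion gives
\[
\beta(1+\alpha)^{a_0}<y\big((1+y)^{a_0}+\tfrac14\big).
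\]
For $a_0=3,4,5,6$ the right side is less than $1.82,\ 1.71,\ 1.49,\ 1.40$, respectively. For $a_0\ge7$ we have $y\le\frac14$ and $y\le2/a_0$, so it is at most $\frac14(\exp(2)+\frac14)<2$. This contradicts \eqref{eq:a0} and proves the claim.

For $a\le a_0$ we have $h^\circ(a)=h(a)\ge f(a)$. For $a>a_0$,
\[
h^\circ(a)-h^\circ(a-b_0)-h^\circ(b_0)=\sum_{i=1}^{b_0}\sum_{l=0}^{a-b_0-1}\omega^\circ_{i+l}-h(0)\ge\Sigma-h(0)\ge0 ,
\]
so (1) follows by induction and the subadditivity of $f$. Finally, $\omega^\circ_b$ occurs at most $b$ times in $\Sigma$, so $\sum_{b\le a_0}b\omega_b^\circ\ge h(0)$. The hypothesis of (2) therefore forces $m<a_0$.
\end{proof}

The number $\kappa$ in Lemma~\ref{lem:global} plays the role of the number of parts in \eqref{eq:f}, but it need not be an integer. The next lemma shows that the free faces pay for rounding it up or down.

\begin{lemma}\label{lem:round}
Let $T,k$ be positive integers, $0\le\theta<1$, and $\Psi(\kappa)=\sum_{b\ge1}\omega_b^\circ(T-b\kappa)_+$. Then
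\[
\binom q\rho T+\Psi(k+\theta)+h(0)\big(k+1-(1-\theta)^r\big)\ge f(T).
\]
\end{lemma}

\begin{proof}
For a positive integer $k'$, let $(a_i)$ be the balanced partition of $T$ into $k'$ parts, with zero parts allowed. By \eqref{eq:bal} and Lemma~\ref{lem:cap}(1),
\[
\binom q\rho T+\Psi(k')+h(0)k'=\sum_ih^\circ(a_i)\ge f(T).
\]
Put $\sigma=1-\theta$, $X=\Psi(k)-\Psi(k+\theta)$ and $Y=\Psi(k+\theta)-\Psi(k+1)$. Taking $k'=k$ or $k'=k+1$, we see that it suffices to prove
\begin{equation}\label{eq:either}
X\le(1-\sigma^r)h(0)\qquad\text{or}\qquad Y\ge\sigma^rh(0).
\end{equation}

Let $m=\lfloor T/(k+1)\rfloor$. If $m=0$, then $X=0$, so let $m\ge1$. Write $X=\sum_b\omega_b^\circ X_b$ and $Y=\sum_b\omega_b^\circ Y_b$, where
\[
X_b=(T-bk)_+-(T-b(k+\theta))_+,\qquad Y_b=(T-b(k+\theta))_+-(T-b(k+1))_+ .
\]
These numbers are nonnegative, and their sums over $b\ge1$ are the quantities $X_0$ and $Y_0$ of Lemma~\ref{lem:round0}. For $1\le b\le m$ we have $Y_b=b\sigma$. For $b>2m$ we have $X_b=0$, since $T\le(k+1)m+k\le(2m+1)k$.

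If $\sum_{b\le m}b\omega_b^\circ\ge h(0)$, then $Y\ge\sigma h(0)$ and \eqref{eq:either} holds. Otherwise Lemmas~\ref{lem:cap}(2) and~\ref{lem:f}(1) give $\omega_b^\circ=\omega_b$ for $b\le m$, and $(m+1)\rho<q$. Put $\bar\omega=\sum_{b\le m}b\omega_b/\sum_{b\le m}b$. Since $\omega^\circ_b$ is nondecreasing and at most $\omega_b$,
\[
X\le\omega_{2m}X_0,\qquad Y\ge\bar\omega Y_0 .
\]
The polynomial $b\mapsto\binom{q+b-1}{r-2}$ is convex for $b\ge1$. So $\bar\omega$ is at least its value at the weighted mean $b=(2m+1)/3$. As $q-l\ge m\rho+2$ for $l\le\rho-2$,
\[
\frac{\omega_{2m}}{\bar\omega}\le\prod_{l=0}^{\rho-2}\frac{q-l+2m-1}{q-l+(2m-2)/3}\le\Big(1+\frac4{3\rho+2}\Big)^{\rho-1}\le\frac r2 .
\]
For the last inequality, the power equals $3/2$ for $\rho=2$, is below $1.86$ for $\rho=3$, is below $2.5$ for $\rho=4,5,6$, and is always below $\exp(4/3)<4$. By Lemma~\ref{lem:round0} and Bernoulli's inequality,
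\[
X\le\frac r2(\sigma^{-2}-1)Y\le(\sigma^{-r}-1)Y ,
\]
which implies \eqref{eq:either}.
\end{proof}

\begin{lemma}\label{lem:small}
Inequality \eqref{eq:goal} holds when $r\ge3$ and $q\ge2\rho+1$.
\end{lemma}

\begin{proof}
Let $\cG$ be nonempty and $T=\tau(\cG)$. Write $|V(\cG)|-T=kp+j$ with $k\ge1$ and $0\le j<p$, and put $\theta=j/p$. Adding the bounds of Lemma~\ref{lem:global} for $\ell=r$ and $\ell=r-1$, and using Pascal's rule, we obtain
\[
D(\cG)\ge\binom q\rho T+\Psi(k+\theta)+(k+1)h(0)-\binom{q-j}r .
\]
By Lemma~\ref{lem:round}, it remains to check that $\binom{q-j}r\le(1-\theta)^rh(0)$. We may assume that $q-j\ge r$. Then $\binom{q-j}r/h(0)=\prod_{l=0}^{r-1}(1-\frac j{q-l})$. Each factor with $l\ge1$ is at most $1-\theta$. The factors with $l=0$ and $l=2$ have product $\frac{(p-j)^2-1}{p^2-1}\le(1-\theta)^2$.
\end{proof}

\subsection{The upper bound for $(n,t,w,e)$-CPECC codes}

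Lemmas~\ref{lem:r2}, \ref{lem:large} and~\ref{lem:small} prove \eqref{eq:goal} in all cases. We now pass to blocks of size $w$ by the compression used in~\cite{th}. Let $\infty$ be a new point. For a set $B$, let $\widehat B=B$ if $|B|\equiv w\pmod2$, and $\widehat B=B\cup\{\infty\}$ otherwise. Write $\widehat\cF=\{\widehat B:B\in\cF\}$.

\begin{theorem}\label{thm:shadow}
Let $2\le r\le w-1$. If every block of $\cF$ has size $w$ or $w-1$, then $|\partial_r\widehat\cF|\ge f(\tau(\cF))$. In particular, every $w$-uniform family $\cF$ satisfies
\[
|\partial_r\cF|\ge f(\tau(\cF)).
\]
This is best possible for every value of $\tau(\cF)$.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be a $w$-uniform family and let $x\ne\infty$ be a point. Form $\mathcal A'$ by replacing $x$ with $\infty$ in every block that contains $x$ but not $\infty$. Suppose that $R\in\partial_r\mathcal A'\setminus\partial_r\mathcal A$. Then $\infty\in R$, $x\notin R$, and $R'=(R\setminus\{\infty\})\cup\{x\}$ is a face of $\mathcal A$. A block of $\mathcal A'$ containing $R'$ would be a block of $\mathcal A$ containing both $x$ and $\infty$, and hence $R$. So $R'\notin\partial_r\mathcal A'$. Since $R\mapsto R'$ is injective, $|\partial_r\mathcal A'|\le|\partial_r\mathcal A|$.

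Apply this operation to $\widehat\cF$ for each $x\in V(\cF)$ in turn. The result has the form $\{A\cup\{\infty\}:A\in\cG\}$ for a $q$-uniform family $\cG$, and its $r$-shadow has size $D(\cG)$. Every block of $\cF$ contains a block of $\cG$, so $\tau(\cG)\ge\tau(\cF)$. By \eqref{eq:goal}, $|\partial_r\widehat\cF|\ge D(\cG)\ge f(\tau(\cF))$.

For sharpness, take an optimal partition $(a_i)$ of $T$ and disjoint sets $U_i$ with $|U_i|=q+a_i$. The family $\bigcup_i\binom{U_i}w$ has transversal number $T$, and its $r$-shadow has size $f(T)$.
\end{proof}

Equivalently, $f(t+1)$ is the least number of edges of an $r$-uniform hypergraph that still contains a complete hypergraph on $w$ vertices after any $t$ vertices are deleted.

\begin{theorem}\label{thm:cp-upper}
For all $t\ge1$, $1\le e\le w-2$ and $n\ge w+t$,
\[
C'(n,t,w,e)\le\binom n{w-e}\Big/f(t+1).
\]
\end{theorem}

\begin{proof}
Two $w$-sets are at distance at least $2e+1$ if and only if they share at most $r-1$ points. So the $r$-shadows of the parts of a CPECC code are disjoint subsets of $\binom{[n]}r$. Each has size at least $f(t+1)$, by Property $\textbf A(t)$ and Theorem~\ref{thm:shadow}.
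\end{proof}

\subsection{The construction of optimal $(n,t,w,e)$-CPECC codes}

Fix an optimal partition $(a_1,\dots,a_k)$ of $t+1$. Put
\[
d_0=f(t+1),\qquad d_i=\gcd\Big\{\binom{q+a_j-i}{r-i}:j\in[k]\Big\}\quad(1\le i\le r-1).
\]
Call $n$ \emph{admissible} if $d_i$ divides $\binom{n-i}{r-i}$ for $0\le i\le r-1$. Every $n\equiv r-1\pmod{r!\,d_0d_1\cdots d_{r-1}}$ is admissible.

\begin{theorem}\label{thm:cp-exact}
Fix $t\ge1$ and $1\le e\le w-2$. For all sufficiently large admissible $n$,
\[
C'(n,t,w,e)=\binom n{w-e}\Big/f(t+1).
\]
For arbitrary $n$, $C'(n,t,w,e)=\binom n{w-e}/f(t+1)+O(n^{w-e-1})$.
\end{theorem}

\begin{proof}
Let $H$ be the vertex-disjoint union of complete $r$-uniform hypergraphs on $q+a_1,\dots,q+a_k$ vertices. Then $d_i(H)=d_i$. Given edge-disjoint copies of $H$ on $[n]$, form one part from each copy by taking all $w$-subsets of each of its $k$ components. Each part has transversal number $t+1$, and blocks from different parts share no $r$-set. So the parts form a CPECC code.

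For large admissible $n$, Theorem~\ref{thm:gklo} provides $\binom nr/f(t+1)$ copies, which matches Theorem~\ref{thm:cp-upper}. The second statement follows because $C'$ is nondecreasing in $n$ and the admissible integers have bounded gaps.
\end{proof}

\begin{remark}
By the convexity in the proof of Lemma~\ref{lem:f}(2), $f(t+1)=\binom{w+t}r$ if and only if
\[
\binom{w+t}r\le\binom{w-1+\lfloor(t+1)/2\rfloor}r+\binom{w-1+\lceil(t+1)/2\rceil}r .
\]
This is therefore the exact range in which the asymptotic formula of~\cite{zz,th} holds. For $r=3$ it is $w\ge(1.42\ldots+o(1))t$. At the other extreme, for $w\ge2e+1$ the denominator is $(t+1)\binom we$.
\end{remark}

\section{Optimal $(n,t,w,e)$-LPECC codes}

Blocks of size $w$ or $w-1$ are covered by Theorem~\ref{thm:shadow}. Smaller blocks are handled by a sphere-packing count.

\begin{theorem}\label{thm:lp-upper}
Let $t\ge1$, $1\le e\le w-2$, $r=w-e$ and $n\ge f(t+1)+r-2$. Then
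\[
C(n,t,w,e)\le\frac{\binom{n+1}r}{f(t+1)}+\Lambda,\qquad\text{where}\quad
\Lambda=\begin{cases}0&\text{if }w\le2e+1,\\[2pt] \sum_{i=0}^{(w-3e-2)_+}\binom ni&\text{if }w\ge2e+2.\end{cases}
\]
\end{theorem}

\begin{proof}
Call a part \emph{light} if it has a block $B$ with $|B|\le w-2e-2$. There are no light parts when $w\le2e+1$. Otherwise, choose in each light part such a block $B$ and a subset of $B$ of size $(|B|-e)_+$. This subset is within distance $e$ of $B$, so by Property $\textbf C(e)$ different parts give different subsets. Hence at most $\Lambda$ parts are light.

For every other part $\cP_i$, let $\mathcal R_i$ be the set of $r$-subsets of $[n]\cup\{\infty\}$ within distance $e$ of some block of $\widehat{\cP_i}$. The sets $\mathcal R_i$ are disjoint, since $|\widehat B\triangle\widehat{B'}|\ge|B\triangle B'|$. It suffices to show that $|\mathcal R_i|\ge f(t+1)$.

If all blocks of $\cP_i$ have size $w$ or $w-1$, then $\mathcal R_i\supseteq\partial_r\widehat{\cP_i}$ and Theorem~\ref{thm:shadow} applies. Otherwise some block $B$ has $|\widehat B|=w-2j$ with $1\le j\le e$. Then $|\widehat B|\ge r-j$, so we can fix a subset of $\widehat B$ of size $(r-j)_+$. Every $r$-set containing this subset is within distance $(w-2j)+r-2(r-j)=e$ of $\widehat B$. There are at least $n+2-r\ge f(t+1)$ such sets.
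\end{proof}

The matching codes are obtained by puncturing, as in~\cite{lj,ltz}.

\begin{theorem}\label{thm:lp-exact}
Fix $t\ge1$ and $1\le e\le w-2$. Then
\[
C(n,t,w,e)=\binom n{w-e}\Big/f(t+1)+O(n^{w-e-1}).
\]
If $w\le2e+1$ and $n+1$ is sufficiently large and admissible, then $C(n,t,w,e)=\binom{n+1}{w-e}/f(t+1)$.
\end{theorem}

\begin{proof}
In an $(n+1,t,w,e)$-CPECC code, distances between blocks of different parts are even, and hence at least $2e+2$. Removing the point $n+1$ from all blocks therefore gives an $(n,t,w,e)$-LPECC code of the same size. Thus $C(n,t,w,e)\ge C'(n+1,t,w,e)$. Now combine Theorems~\ref{thm:cp-exact} and~\ref{thm:lp-upper}, noting that $\Lambda=O(n^{r-1})$.
\end{proof}

The condition $w\le2e+1$ in the exact statement is necessary. When $w\ge2e+2$, the part $\{\varnothing\}$ can be added to the punctured code.

For $e=w-2$ the divisibility conditions can often be dropped.

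\begin{corollary}\label{cor:alln}
Let $e=w-2\ge1$, and suppose that some optimal partition of $t+1$ has two parts differing by one. Then, for all sufficiently large $n$,
\[
C'(n,t,w,w-2)=\left\lfloor\frac{n(n-1)}{2f(t+1)}\right\rfloor,\qquad C(n,t,w,w-2)=\left\lfloor\frac{n(n+1)}{2f(t+1)}\right\rfloor .
\]
\end{corollary}

\begin{proof}
The graph $H$ in the proof of Theorem~\ref{thm:cp-exact} has two consecutive degrees, so $d_1(H)=1$. Use Theorem~\ref{thm:cy} in place of Theorem~\ref{thm:gklo}, and then puncture. The upper bounds are Theorems~\ref{thm:cp-upper} and~\ref{thm:lp-upper}.
\end{proof}

For example, let $w=12$ and $t=14$. Then $f(15)=\binom{18}2+\binom{19}2=324$, so $C'(n,14,12,10)=\lfloor\binom n2/324\rfloor$ for all large $n$. The bounds of \cite{ltz} and \cite{lzy} in Table~I have denominators $315$ and $319$.

\section{Concluding remarks}

We have determined the asymptotic maximum size of $(n,t,w,e)$-CPECC and LPECC codes for all fixed $t$, $w$ and $e$. The exact value is determined for large admissible lengths in the CPECC case, and also in the LPECC case when $w\le2e+1$.

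Two questions about lower-order terms remain open. The first is the exact value for lengths that are not admissible, beyond Corollary~\ref{cor:alln}. There the Johnson-type bounds of~\cite{ltz,lzy} for $e=w-2$ and small $t$ can be smaller than ours by a term linear in $n$. The second is the exact contribution of the light parts to $C(n,t,w,e)$ when $w\ge2e+2$.

\begin{thebibliography}{99}

\bibitem{aks} N. Alon, J. Kahn and P. D. Seymour, Large induced degenerate subgraphs, \emph{Graphs Combin.}, 3 (1987), 203--211.

\bibitem{bklo} B. Barber, D. K\"uhn, A. Lo and D. Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.}, 288 (2016), 337--385.

\bibitem{cy} Y. Caro and R. Yuster, Packing graphs: the packing problem solved, \emph{Electron. J. Combin.}, 4 (1997), R1.

\bibitem{cekv} Y. M. Chee, T. Etzion, H. M. Kiah and A. Vardy, Cooling codes: thermal-management coding for high-performance interconnects, \emph{IEEE Trans. Inf. Theory}, 64 (2018), 3062--3085.

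\bibitem{cekvw} Y. M. Chee, T. Etzion, H. M. Kiah, A. Vardy and H. Wei, Low-power cooling codes with efficient encoding and decoding, \emph{IEEE Trans. Inf. Theory}, 66 (2020), 4804--4818.

\bibitem{dsz} A. Dudek, A. Szyma\'nski and M. Zwonek, $(H,k)$ stable graphs with minimum size, \emph{Discuss. Math. Graph Theory}, 28 (2008), 137--149.

\bibitem{ftvw} J.-L. Fouquet, H. Thuillier, J.-M. Vanherpe and A. P. Wojda, On $(K_q,k)$ stable graphs with small $k$, \emph{Electron. J. Combin.}, 19(2) (2012), P50.

\bibitem{gklo} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.}, 284 (2023), no.~1406.

\bibitem{lj} S. Liu and L. Ji, Combinatorial constructions of optimal low-power error-correcting cooling codes, \emph{Des. Codes Cryptogr.}, 92 (2024).

\bibitem{ltz} S. Liu, T. Tong, M. Zhang, B. Zhao and Y. Zhao, Bounds and constructions for constant/low-power error-correcting cooling codes, arXiv:2608.08742.

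\bibitem{lzy} S. Liu, Q. Zhang, S. Yu, M. Zhang and L. Ji, Optimal bounds for $(n,t,w,w-2)$-constant-power error-correcting cooling codes, arXiv:2611.34386.

\bibitem{th} T. Tong and S. Hu, Improved bounds for constant-power and low-power error-correcting cooling codes, arXiv:2609.35061.

\bibitem{zak} A. \.Zak, On $(K_q;k)$-stable graphs, \emph{J. Graph Theory}, 74 (2013), 216--221.

\bibitem{zz} Y. Zhao and X. Zhang, On low-power error-correcting cooling codes with large distances, arXiv:2412.06223.

\end{thebibliography}

\end{document}
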